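# Determining which approaches to hyperuniform scaling are possible in many-particle systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The local number variance of a hyperuniform system attains its asymptotic form only up to a relative correction $F(R)$, where $R$ is the window radius. Vanoni, Steinhardt and Torquato computed $F$ for a range of models and ranked the three hyperuniformity classes by its decay. They asked whether anomalous corrections, such as $1/\sqrt R$ or $1/\ln R$ in class I, can occur. We answer this question and classify the regularly varying corrections of class I in every dimension $d\ge2$. Every monotone rate occurs as an approach from below, whereas a rate occurs as an approach from above if and only if it is integrable. Convergence faster than $1/R^2$ requires a hyperuniformity exponent of exactly two, and stealthy systems must overshoot their limit by an amount for which we give a sharp bound. We also construct, at any density and in each class, ergodic systems without Bragg peaks whose correction equals a prescribed function exactly beyond a finite radius. This function can be zero. The class therefore does not determine the degree of uniformity across length scales.

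## I. INTRODUCTION

A many-particle system in $\mathbb R^d$ is hyperuniform when the variance $\sigma_N^2(R)$ of the number of particles in a ball of radius $R$ is $o(R^d)$ [1,2]. Crystals, many quasicrystals, the one-component plasma and free fermions are examples. The leading growth is usually $R^{d-1}$ (class I), $R^{d-1}\ln R$ (class II), or $R^{d-\alpha}$ with $0<\alpha<1$ (class III). Since real samples are finite, it also matters how soon this growth sets in.

Building on Ref. [3], Vanoni, Steinhardt and Torquato [4] studied the ratio $\Sigma^2(R)=1-F(R)$ of the variance to its leading term. In their disordered models, $F$ decays as an integer power of $1/R$ in class I, as $1/\ln R$ in class II, and as $R^{-\alpha}$ in class III. They concluded that class I is the most uniform across length scales and class II the least. They left open whether other corrections exist.

In the present work, we determine which corrections are possible in general. The main findings are these.

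1. In class I, a regularly varying function $\omega\to0$ occurs as $F\sim+\omega$ if and only if it is asymptotically monotone. It occurs as $F\sim-\omega$ if and only if it is integrable.
2. In class I, the area under $F$ is fixed by the $k^2$ coefficient of the structure factor. If that coefficient vanishes, convergence cannot be faster than $1/R^2$, and we find the optimal constant.
3. In all three classes, a broad family of corrections, including $F=0$, is realized exactly at all large $R$.

Earlier general results mostly concern the leading term. They include its relation to the small-$k$ spectrum [5–7], Tauberian theorems for ball averages [8], and lower bounds obtained by averaging over radii [9,10]. Dereudre et al. [11] built hyperuniform processes for which $\sigma_N^2/R^d$ is bounded below by an arbitrarily slowly decaying function. Lotz and Klatt [12], developing an idea of Ref. [13], built isotropic processes whose spectra vanish to arbitrarily high order. These constructions control orders of growth, whereas ours fixes the entire function $\Sigma^2(R)$ at large $R$. We use the cloaking of Bragg peaks introduced by Klatt, Kim and Torquato [14], together with lattice clusters driven by a random environment, as studied by Flimmel and Lotz [15].

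Section II introduces a moving average that is monotone for every system. Section III constructs systems with prescribed variance. Sections IV, V and VI treat classes I, II and III, and Sec. VII summarizes the results. Two lemmas are proved in the appendices.

## II. BACKGROUND AND METHODS

### A. Number variance

Throughout, $d\ge2$, and a system is a stationary hyperuniform point process of density $\rho>0$ with finite local second moments. Its structure factor $S(\mathbf k)$ may contain Bragg peaks and need not be radial. The standard Fourier representation of the variance [1,5] reads

$$
\Lambda(R)\equiv\frac{\sigma_N^2(R)}{R^{d-1}}=\int_0^\infty w(kR)\,\mu(dk),\qquad w(x)=\pi xJ_{d/2}(x)^2,\tag{1}
$$

where

$$
\mu(B)=\frac\rho\pi\int_{|\mathbf k|\in B}\frac{S(\mathbf k)}{|\mathbf k|^{d+1}}\,d\mathbf k .
$$

The measure $\mu$ is nonnegative and nonzero, and it is finite on $[k,\infty)$ for each $k>0$. For radial $S$ its density is $\rho s_dS(k)/(\pi k^2)$, where $s_d$ is the area of the unit sphere. We write $\Lambda[m]$ for the integral (1) with $\mu(dk)=m(k)dk$, allowing $m$ to change sign.

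The kernel $w$ is $O(x^{d+1})$ at the origin. At infinity [16],

$$
w(x)=1+\sin(2x-\pi d/2)+c_d\,x^{-1}\cos(2x-\pi d/2)+O(x^{-2}).\tag{2}
$$

### B. Hyperuniformity and rates of convergence

Let $\bar f(L)=L^{-1}\int_0^Lf(R)\,dR$ denote the cumulative moving average. A system is in class I if $\bar\Lambda(L)$ has a finite limit $\bar\Lambda$. Following Ref. [4], we set

$$
\Sigma^2(R)=1-F(R)=\begin{cases}\Lambda(R)/\bar\Lambda&\text{(class I)},\\ \Lambda(R)/[A\ln(R/D)]&\text{(class II)},\\ \Lambda(R)/(AR^{1-\alpha})&\text{(class III)},\end{cases}
$$

where $A$ is the leading amplitude and $D$ is a reference length. Thus $F>0$ describes an approach from below.

A positive measurable function $\omega$ is *regularly varying* with index $-\beta$ if $\omega(xR)/\omega(R)\to x^{-\beta}$ as $R\to\infty$ for every $x>0$. Examples are $R^{-\beta}(\ln R)^c$ and $1/\ln\ln R$. We take $\omega$ to be bounded away from $0$ and $\infty$ on compact subsets of $[1,\infty)$, and we write $\theta=x\,d/dx$ for a function of any variable $x$. We use the following facts [17, Secs. 1.5 and 1.8].

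- The defining limit is locally uniform in $x$.
- Potter's bound holds: for each $\epsilon>0$, $\omega(xR)/\omega(R)\le Cx^{-\beta}\max(x^\epsilon,x^{-\epsilon})$ when $R,xR\ge1$.
- There is a smooth $\omega_1\sim\omega$ with $\theta^j\omega_1/\omega_1\to(-\beta)^j$ for all $j\ge1$.
- If $\beta=1$, then $R\,\omega(R)=o(\int_1^R\omega)$.

### C. A monotone moving average

We define the Gaussian moving average

$$
\langle f\rangle_L=\frac2{\sqrt\pi L}\int_0^\infty f(R)e^{-R^2/L^2}dR=\frac4{\sqrt\pi}\int_0^\infty x^2e^{-x^2}\bar f(xL)\,dx,\tag{3}
$$

where the second form follows by integration by parts. Weber's exponential integral and Poisson's representation of $I_\nu$ [16, Eqs. 10.22.67 and 10.32.2] show that the average of $w(kR)$ is $G(kL)$, with

$$
G(x)=\sqrt\pi\,xe^{-x^2/2}I_{d/2}(x^2/2)=\frac1{\Gamma(\frac{d+1}2)}\int_0^{x^2}\Big[t\Big(1-\frac t{x^2}\Big)\Big]^{\frac{d-1}2}e^{-t}dt .
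$$

Although $w$ oscillates, $G$ increases strictly from 0 to 1. It is the distribution function of $Y=\sqrt{T/U}$, where $T$ is a Gamma variable of shape $(d+1)/2$, and $U\in(0,1)$ is independent with $\mathbb P(U>u)=(1-u)^{(d-1)/2}$. Hence

$$
\langle\Lambda\rangle_L=\int G(kL)\,\mu(dk)=\mathbb E\,\mu\big([Y/L,\infty)\big).\tag{4}
$$

In particular, $\langle\Lambda\rangle_L$ *is strictly increasing for every system*, and its limit is the total mass of $\mu$.

The laws of $T$ and $U$ give, for $-1\le\operatorname{Re}z<2$,

$$
\mathbb E\,Y^z=\frac{\Gamma(1-\frac z2)\Gamma(\frac{d+1+z}2)}{\Gamma(\frac{d+1-z}2)}\ne0,\qquad \lim_{x\to\infty}x^2[1-G(x)]=\frac{d^2-1}4 .\tag{5}
$$

We also need the Weber–Schafheitlin integral [16, Eq. 10.22.57]. For $-1<\operatorname{Re}z<0$,

$$
\int_0^\infty w(x)x^{z-1}dx=-\frac1{zH(z)},\qquad H(z)=\frac{\Gamma(\frac{1-z}2)\Gamma(\frac{d+1-z}2)}{\sqrt\pi\,\Gamma(1-\frac z2)\Gamma(\frac{d+1+z}2)} .\tag{6}
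$$

The function $H$ is positive on $(-1,1)$. Its only singularity in $\operatorname{Re}z<3$ is a simple pole at $z=1$, with residue $-4/(\pi d)$. Its reciprocal is holomorphic for $-1<\operatorname{Re}z<2$. By Stirling's formula, both grow at most polynomially in vertical strips.

## III. RESULTS – PRESCRIBED NUMBER VARIANCE

Let $\Lambda_*(R)$ be smooth for large $R$, with a limit in $(0,\infty]$, and put $\psi=\theta\Lambda_*$. We call $\Lambda_*$ *admissible* if $\theta^j\psi=O(\omega)$ for all $j\ge0$, where $\omega$ is regularly varying with index $-\beta$, and one of the following holds:

- (a) $\omega$ is integrable at infinity;
- (b) $\psi=\omega$ for large $R$, and $\beta>-1$.

**Theorem 1.** *Let $\Lambda_*$ be admissible and let $\rho>0$. There is an ergodic simple point process of density $\rho$, with a radial structure factor and no Bragg peaks, such that for some constants $A,R_0>0$,*

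$$
\sigma_N^2(R)=A\,R^{d-1}\Lambda_*(R)\qquad\text{for all }R\ge R_0 .\tag{7}
$$

The proof uses one lemma that inverts Eq. (1) and another that turns a spectrum into particles. They are proved in Appendices A and B.

**Lemma 1.** *Let $\psi$ be smooth and vanish for $R\le R_1$, where $R_1\ge2$. Suppose that $|\theta^j\psi|\le C_j\omega$ for all $j$, and that (a) or (b) holds. Then there is a smooth $m_\psi$ on $(0,\infty)$ with $\Lambda[m_\psi](R)=\int_0^R\psi(r)\,dr/r$. It is $O(k^{-2+\epsilon})$ at the origin for some $\epsilon>0$, and it decays with all its derivatives faster than any power at infinity.*

*If (a) holds, then $m_\psi$ has a finite limit at $0$. Moreover, $\sup|m_\psi|$ and each $\sup_{k\ge1}k^N|m_\psi^{(j)}|$ are $O(\int_{R_1/2}^\infty\omega)$, uniformly in $R_1$. If (a) fails, then $m_\psi>0$ near $0$.*

**Lemma 2.** *For $p>1$ and $C>1$ there is a density $\rho_0(d,p,C)$ with the following property. Suppose that a radial function $S$ satisfies*

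$$
S\ge k^2/C\quad(k\le1),\qquad\|S/k^2\|_{L^p(|\mathbf k|\le1)}\le C,
$$

*and, for $k\ge1$ and $0\le j\le d+3$,*

$$
S-1\ge k^{-2d-2}/C,\qquad|\partial_k^j(S-1)|\le Ck^{-2d-2}.
$$

*Then $S$ is the structure factor of an ergodic simple point process of density $\rho_0$.*

The spectrum obtained by inverting $\Lambda_*$ need not be positive, and it has the wrong behavior at large $k$. We repair both defects without changing the variance at large $R$. From now on, $\eta$ is a smooth nonincreasing cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and $\eta_a(x)=\eta(x/a)$.

*Proof of Theorem 1.*

*Step 1: inversion.* Extend $\Lambda_*$ smoothly so that it vanishes for $R\le2$. Lemma 1 gives $m_1$ with $\Lambda[m_1]=\Lambda_*$. The negative part of $m_1$ is integrable, so Eq. (4) and monotone convergence give $\int m_1=\Lambda_*(\infty)$. The remaining steps use only the following properties.

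> (P) The function $m_1$ is smooth, decays rapidly at infinity with all its derivatives, is $O(k^{-2+\epsilon})$ at $0$, and has $\int m_1\in(0,\infty]$. Either it has a finite limit $m_*$ at $0$, or it is nonnegative near $0$, in which case we put $m_*=0$.

*Step 2: a realizable spectrum.* Choose $p>1$ with $(2-\epsilon)p<d$. Fix a smooth positive $m_0$ that is constant near 0 and equals $k^{-2}(1+k^{-2d-2})$ for $k\ge1$. Choose $C$ so that $k^2m_0$ satisfies the hypotheses of Lemma 2 with $C/2$ in place of $C$. Choose the unit of length so that $\rho=\rho_0(d,p,C)$. This does not affect (P). For small $\kappa$, put

$$
m_2=m_0+a\,\eta_\kappa(m_1-m_*),\qquad a=\frac{\int m_0\,dk}{\int[(1-\eta_\kappa)m_1+\eta_\kappa m_*]\,dk}.
$$

As $\kappa\to0$, the denominator tends to $\int m_1$, so $a$ is positive and bounded. The term added to $m_0$ is supported in $k\le2\kappa$ and tends to zero in $L^p(\mathbb R^d)$. It is either nonnegative or uniformly small. We can therefore fix $\kappa$ so that $k^2m_2$ satisfies the hypotheses of Lemma 2 with constant $3C/4$.

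*Step 3: the error.* The difference $e=m_2-am_1$ is smooth and constant near 0. It satisfies $\theta^je=O(k^{-2})$ at infinity, and $\int e=0$ by the choice of $a$. For $|\operatorname{Re}z|<1$, integration by parts gives

$$
E(z)\equiv\int_0^\infty e(k)k^{-z}dk=(z-1)^{-j}\int_0^\infty(\theta^je)\,k^{-z}dk\qquad(j\ge1).
$$

Thus $E$ continues to $\operatorname{Re}z>-1$ with at most a simple pole at 1, and it decays rapidly in vertical strips.

By Eq. (6), for $-1<\operatorname{Re}z<0$,

$$
\int_0^\infty\Lambda[e](R)\,R^{z-1}dR=-\frac{E(z)}{zH(z)}.
$$

The right side is regular at $z=0$ because $E(0)=0$, and at $z=1$ because $H$ has a pole there. It is therefore holomorphic for $-1<\operatorname{Re}z<2$. Mellin inversion along $\operatorname{Re}z=3/2$ gives $\theta^j\Lambda[e]=O(R^{-3/2})$ for all $j$.

*Step 4: removing the error.* Apply Lemma 1 to $\theta\{(1-\eta_{R_1})\Lambda[e]\}$ with $\omega=R^{-3/2}$. The constants $C_j$ do not depend on $R_1$. We obtain $m_3$ with $\Lambda[m_3]=(1-\eta_{R_1})\Lambda[e]$, and its norms in Lemma 1 are $O(R_1^{-1/2})$. For large $R_1$, Lemma 2 therefore realizes $S=k^2(m_2-m_3)$. Finally,

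$$
\Lambda[m_2-m_3]=a\Lambda[m_1]+\eta_{R_1}\Lambda[e],
$$

which is Eq. (7) with $R_0=2R_1$ and $A=\rho s_da/\pi$. ∎

## IV. RESULTS – CLASS I

By Eqs. (3) and (4), the total mass of $\mu$ in class I is $\bar\Lambda$, and $F$ is bounded by Eq. (1). In terms of the distribution function $M(k)=\mu((0,k])/\bar\Lambda$,

$$
\langle F\rangle_L=\int[1-G(kL)]\,dM(k)=\mathbb E\,M(Y/L)>0 .\tag{8}
$$

If $S\propto k^\alpha$ near the origin, then $M\propto k^{\alpha-1}$. We understand exponents in this integrated sense, in the spirit of Ref. [18], so that Bragg spectra are included.

### A. Slow corrections and the structure factor

**Theorem 2.** *Let $\omega$ be regularly varying with index $-\beta$, where $0\le\beta<2$, and let $c\ge0$. For every class I system, as $L\to\infty$,*

$$
\frac{M(1/L)}{\omega(L)}\to c\quad\Longleftrightarrow\quad\frac{\langle F\rangle_L}{\omega(L)}\to c\,\mathbb EY^\beta .\tag{9}
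$$

*For $\beta<1$, both statements are equivalent to $\bar F(L)/\omega(L)\to c/[(1-\beta)H(\beta)]$.*

*Proof.* We apply a Wiener-type argument [17, Chap. 4] to Eq. (8). Since $M(1/L)\,\mathbb P(Y\ge1)\le\langle F\rangle_L$, either side of Eq. (9) implies $M(1/L)=O(\omega(L))$. Monotonicity and Potter's bound then give

$$
M_L(y)\equiv M(y/L)/\omega(L)\le C\max(1,y^{\beta+\epsilon}).
$$

The forward implication follows by dominated convergence.

For the converse, Helly's selection theorem gives subsequential limits $M_\infty$ of $M_L$. Each satisfies $M_\infty(y)\le Cy^\beta$ and $\mathbb EM_\infty(yY)=cy^\beta\,\mathbb EY^\beta$. The bounded function $q(y)=y^{-\beta}M_\infty(y)-c$ thus obeys $\mathbb E[Y^\beta q(yY)]=0$ for all $y>0$.

This is a convolution equation in $\ln y$. Its kernel is integrable, with Fourier transform $\mathbb EY^{\beta+i\tau}$, which never vanishes by Eq. (5). By Wiener's theorem, such a kernel annihilates no nonzero bounded function. Every subsequential limit is therefore $cy^\beta$, which proves Eq. (9).

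Now let $\beta<1$. If Eq. (9) holds, the measures $dM_L$ converge vaguely on $[0,\infty)$. The limit is $c\,d(y^\beta)$ for $\beta>0$ and a mass $c$ at the origin for $\beta=0$. The bound on $M_L$ controls the tails, so $\int b\,dM_L$ converges accordingly for every continuous $b$ that is $O(1/y)$ at infinity. By Eq. (2) we may take $b=1-\bar w$, and then $\bar F/\omega$ converges.

Whenever $\bar F/\omega$ has a limit $c'$, Eq. (3) gives

$$
\langle F\rangle_L/\omega(L)\to\frac{2c'}{\sqrt\pi}\,\Gamma\Big(\frac{3-\beta}2\Big)=c'(1-\beta)H(\beta)\,\mathbb EY^\beta .
$$

This identifies $c'$ and proves the remaining implication. ∎

### B. Sum rule and limit on the rate of convergence

When the limit exists, put

$$
S_2=\lim_{k\to0}\frac{\pi\,\mu((0,k])}{\rho s_d\,k}.
$$

If the angular average of $S(\mathbf k)/k^2$ has a limit at the origin, that limit is $S_2$.

**Theorem 3.** *The following hold for every class I system.*

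*(i) If $F\le0$ for all large $R$, then $F$ is integrable.*

*(ii) If $\int_0^\infty F\,dR$ converges, then $S_2$ exists and*

$$
\int_0^\infty[\bar\Lambda-\Lambda(R)]\,dR=\frac{d\,s_d}4\,\rho S_2 .\tag{10}
$$

*(iii) If $S_2=0$, as for all stealthy systems and all systems with $\alpha>2$, then*

$$
\limsup_{R\to\infty}R^2[\Sigma^2(R)-1]\ \ge\ \frac{d^2-1}{8}\,\frac{\int S(\mathbf k)|\mathbf k|^{-d-3}d\mathbf k}{\int S(\mathbf k)|\mathbf k|^{-d-1}d\mathbf k}\ >0 .\tag{11}
$$

*(iv) If $F=o(R^{-2})$, or if $F$ is integrable and eventually nonnegative, then $0<S_2<\infty$. The exponent is then exactly $\alpha=2$.*

*Proof.* Suppose that $I=\lim_{L\to\infty}\int_0^LF$ exists in $[-\infty,\infty]$. The second form of Eq. (3) gives

$$
L\langle F\rangle_L\to2I/\sqrt\pi .\tag{12}
$$

Equation (8) then forces $I\ge0$, which proves (i). If $I$ is finite, we apply Theorem 2 with $\omega=1/L$ and $\mathbb EY=\sqrt\pi\,d/2$. This gives $M(k)/k\to4I/(\pi d)$, which is (ii).

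For (iii), let $B$ be the left side of Eq. (11). We may assume $B<\infty$. The negative part of $F$ is then integrable, so $I$ exists. Theorem 2 gives $\langle F\rangle_L=o(1/L)$, and hence $I=0$ by Eq. (12). We can therefore subtract 1 from the Gaussian weight:

$$
L^2\langle F\rangle_L=\frac2{\sqrt\pi}\int_0^\infty\big[-(xL)^2F(xL)\big]\frac{1-e^{-x^2}}{x^2}\,dx .
$$

The bracket is bounded above, and the last factor integrates to $\sqrt\pi$. Fatou's lemma gives $\limsup L^2\langle F\rangle_L\le2B$. On the other hand, Fatou's lemma applied to Eq. (8), together with Eq. (5), gives

$$
\liminf_{L\to\infty} L^2\langle F\rangle_L\ge\frac{d^2-1}4\int k^{-2}dM(k).
$$

This proves (iii). Under either hypothesis of (iv), $S_2$ is finite by (ii). Since $B\le0$, statement (iii) excludes $S_2=0$. ∎

As a check on Eq. (10), consider the step-function $g_2$ with $d=3$, $\rho=3/(4\pi)$ and $S_2=1/10$ [1,4]. Here $\Lambda=R-R^4$ for $R\le1/2$, and $\Lambda=9/16-1/(32R^2)$ for larger $R$. Both sides of Eq. (10) equal $9/40$.

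Statement (iv) explains a pattern in Ref. [4]: all the models there that converge from below as $1/R^2$ have $\alpha=2$. It also shows that suppressing long wavelengths more strongly than $k^2$ rules out the fastest convergence.

### C. Classification of the corrections

**Theorem 4.** *Let $\omega\to0$ be regularly varying with index $-\beta$, and fix any density.*

*(i) A class I system with $F\sim+\omega$ exists if and only if $\omega$ is asymptotic to a nonincreasing function. This condition is automatic for $\beta>0$.*

*(ii) A class I system with $F\sim-\omega$ exists if and only if $\int^\infty\omega\,dR<\infty$.*

*(iii) Each of $F=1/\sqrt R$, $F=1/\ln R$ and $F=0$ holds exactly, for all large $R$, in some class I system.*

*All these systems can be chosen ergodic, with radial structure factor and no Bragg peaks.*

*Proof.* Necessity in (ii) is Theorem 3(i). For necessity in (i), only $\beta=0$ matters. In that case $F\sim\omega$ gives $\langle F\rangle_L\sim\omega(L)$, and $\langle F\rangle_L$ is decreasing.

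For sufficiency with $\beta>0$, take the smooth version $\omega_1$ of $\omega$ and set $\Lambda_*=1\mp\omega_1$, so that $\psi\sim\pm\beta\omega$. If $\omega$ is integrable, both signs are admissible by (a). Otherwise the upper sign is admissible by (b). Theorem 1 applies in either case. It also applies directly to the three functions in (iii).

It remains to treat $\beta=0$ with $\omega$ nonincreasing. Choose a random variable $K\in(0,1]$ with $\mathbb P(K\le k)\sim\omega(1/k)$ as $k\to0$. Let $V$ be independent, with a smooth density supported in $[1,2]$. The density $m_1$ of $KV$ is smooth, nonnegative and $O(1/k)$, and it vanishes for $k>2$. It thus satisfies (P), and Steps 2–4 produce a system with $\Sigma^2=\Lambda[m_1]$ for large $R$.

For this system $F(R)=\mathbb E\,b(KR)$ at large $R$, where $b(x)=1-\mathbb E\,w(xV)$. We have $b(0)=1$, and $b(x)=O(1/x)$ by Eq. (2). The vague-convergence argument in the proof of Theorem 2 gives $F\sim\omega$. ∎

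### D. Explicit models

*Anomalous power laws.* Take a uniformly shifted copy of $\mathbb Z^d$. Displace each point independently by the sum of two independent vectors. The first is uniform in the unit cell, which removes the Bragg peaks [14]. The second is stable, with characteristic function $e^{-(\delta k)^\alpha}$ and $1<\alpha<2$. Then $S\sim2(\delta k)^\alpha$ and

$$
\sigma_N^2(R)=v_1(R)\,\mathbb E[1-\alpha_2(r;R)].
$$

Here $v_1$ is the window volume, $\alpha_2$ is the scaled intersection volume of two windows [1], and $r$ is the distance between two independent displacements.

Since $\alpha_2$ is convex in $r/R$, the correction $F$ is nonincreasing. Theorem 2 and the monotone density theorem [17, Theorem 1.7.2] therefore give

$$
F(R)\sim\frac{2s_d\,\delta^\alpha}{\pi\bar\Lambda(\alpha-1)H(\alpha-1)}\,R^{1-\alpha}.
$$

The choice $\alpha=3/2$ yields a $1/\sqrt R$ correction.

*Exact surface-area scaling.* Place two particles in each cell of a uniformly shifted $\mathbb Z^d$, independently from cell to cell. Let $\mathbf u,\mathbf u'$ be independent uniform positions measured from the cell center. The particles sit at $\pm\mathbf u$ with probability $\lambda$, and at $\mathbf u,\mathbf u'$ otherwise. Summing the variances of the cells gives

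$$
\sigma_N^2=2v_1\big[1+\lambda\,\mathbb E\alpha_2(|2\mathbf u|;R)-(1+\lambda)\,\mathbb E\alpha_2(|\mathbf u-\mathbf u'|;R)\big].\tag{13}
$$

In $d=3$, $v_1\alpha_2=4\pi R^3/3-\pi R^2r+\pi r^3/12$ for $r\le2R$. Hence, for $R\ge\sqrt3/2$,

$$
\sigma_N^2=\bar\Lambda R^2+\frac\pi6\big[\lambda\,\mathbb E|2\mathbf u|^3-(1+\lambda)\,\mathbb E|\mathbf u-\mathbf u'|^3\big].
$$

The bracket is negative at $\lambda=0$. It is positive at $\lambda=1$, because

$$
\mathbb E|2\mathbf u|^3\ge(\mathbb E|2\mathbf u|^2)^{3/2}=1,\qquad \mathbb E|\mathbf u-\mathbf u'|^3\le\big(\mathbb E|\mathbf u-\mathbf u'|^2\,\mathbb E|\mathbf u-\mathbf u'|^4\big)^{1/2}=\sqrt{\tfrac{11}{60}}<\tfrac12 .
$$

It therefore vanishes at one value of $\lambda\in(0,1)$. For that system, $\Sigma^2(R)=1$ exactly for all $R\ge\sqrt3/2\approx1.09\,\rho^{-1/3}$.

*Sharpness of Eq. (11).* Take $\lambda=1$ in any dimension. Then $S(\mathbf k)=2\operatorname{Var}[\cos(\mathbf k\cdot\mathbf u)]=O(k^4)$, so $S_2=0$. Since $\alpha_2-1$ is an odd power series in $r/R$, Eq. (13) shows that $R^2F(R)$ converges. Both uses of Fatou's lemma then become equalities by dominated convergence, and Eq. (11) holds with equality.

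## V. RESULTS – CLASS II

Fix any density and any reference length $D$. Let $F\to0$ be smooth, with $(\ln R)\,\theta^jF\to0$ for all $j\ge1$. Then $\Lambda_*=(1-F)\ln(R/D)$ has $\psi\to1$ and is admissible by (b). Theorem 1 gives a class II system whose correction equals $F$ for all large $R$. The possibilities include

$$
F=0,\qquad\pm R^{-c},\qquad\pm(\ln R)^{-c},\qquad\pm1/\ln\ln R\qquad(c>0).
$$

The $1/\ln R$ term found in Ref. [4] has a simple origin. Suppose that the angular average of $S$ is $ak+O(k^{1+\epsilon})$ with $a>0$. Then $\mu([k,\infty))=-A\ln(k\ell_0)+o(1)$ for some length $\ell_0$. We have

$$
\mathbb E\ln Y=\frac\gamma2+\frac{\Gamma'}{\Gamma}\Big(\frac{d+1}2\Big),\qquad\langle\ln R\rangle_L=\ln\frac L2-\frac\gamma2,
$$

where $\gamma$ is Euler's constant. Equation (4) and dominated convergence give

$$
\big\langle\Lambda-A\ln(R/D_*)\big\rangle_L\to0,\qquad D_*=\frac{\ell_0}2\exp\Big[\frac{\Gamma'}{\Gamma}\Big(\frac{d+1}2\Big)\Big].\tag{14}
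$$

Consequently, if $\Sigma^2=1+[c+o(1)]/\ln R$, then $c=\ln(D/D_*)$. This term reflects the choice of reference length and disappears for $D=D_*$.

For the planar Fermi-sphere process at unit density, $dS/dx=(4/\pi)\sqrt{1-x^2}$ for $x=k/(4\sqrt\pi)\le1$. This gives $\ell_0=1/(8\sqrt\pi)$ and $-\ln D_*=\gamma-2+\ln(64\sqrt\pi)$, in agreement with the known constant for free fermions [4,19].

## VI. RESULTS – CLASS III

Fix $0<\alpha<1$, and let $\theta^jF\to0$ for all $j\ge0$. Then $\Lambda_*=(1-F)R^{1-\alpha}$ has $\psi\sim(1-\alpha)R^{1-\alpha}$ and is admissible by (b). Theorem 1 realizes $F$ exactly for large $R$. In particular, $F=0$ occurs, and so does $F\sim\pm\omega$ for every regularly varying $\omega\to0$. The exponent $\alpha$ thus places no restriction on such corrections.

Even for the perturbed lattices of Refs. [4,20], the rate $R^{-\alpha}$ does not extend to all $\alpha<1$. Their diffuse scattering $S_{\rm dif}$ is a function of $k\delta$, where $\delta$ is the displacement scale, and it equals $ak^\alpha+O(k^{2\alpha})$ at small $k$. For $\alpha>1/2$, the difference $\mu([k,\infty))-\rho s_dak^{\alpha-1}/[\pi(1-\alpha)]$ is bounded. As $k\to0$ it tends to

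$$
C_0=\frac{\rho s_d}\pi\int_0^\infty\frac{S_{\rm dif}(k)-ak^\alpha}{k^2}\,dk+\mu_{\rm Bragg}\big((0,\infty)\big).
$$

The first term is proportional to $\delta$. As $\delta\to0$, the second tends to the positive coefficient $\bar\Lambda$ of the unperturbed lattice. Hence $C_0>0$ for small $\delta$.

Equation (4) now gives $\langle\Lambda-AR^{1-\alpha}\rangle_L\to C_0$. The correction therefore cannot be $o(R^{-(1-\alpha)})$, and in particular it is not $O(R^{-\alpha})$.

## VII. CONCLUSION AND DISCUSSION

We have classified the regularly varying corrections in class I and realized prescribed corrections exactly in all three classes. Table I collects the results.

**TABLE I.** Corrections $F=1-\Sigma^2$ for $d\ge2$. Exponents $\alpha$ are meant in the integrated sense.

| Class | Correction $F$ | Occurs? | Forced small-$k$ behavior |
|---|---|---|---|
| I | $+1/\ln R$ | yes | $M(k)\sim1/\ln(1/k)$ |
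| I | $+R^{-\beta}$, $0<\beta<1$ | yes | $\alpha=1+\beta$ |
| I | $+1/R$ | yes | $M(k)\propto k\ln(1/k)$ |
| I | $-1/\ln R$, or $-R^{-\beta}$ with $0<\beta\le1$ | no | |
| I | $+R^{-\beta}$, $\beta>1$ | yes | $\alpha=2$ |
| I | $-R^{-\beta}$, $1<\beta\le2$ | yes | $S_2<\infty$ |
| I | $-R^{-\beta}$ with $\beta>2$, or $0$ | yes | $\alpha=2$ |
| II, III | $0$, $\pm R^{-c}$, $\pm(\ln R)^{-c}$, $c>0$ | yes | |

The ranking in Ref. [4] thus reflects the models considered there. Any ordering of the three classes by rate of convergence can be produced. For finite samples, this means that membership in class I does not by itself ensure that small windows are representative. What holds for all class I systems is the positivity in Eq. (8), from which the sign restriction, the sum rule and the bound (11) follow.

Theorem 1 does not prescribe the amplitude $A$, which cancels in $\Sigma^2$, and it does not optimize $R_0$. Its systems have isotropic pair statistics, but they are built on a lattice that may be visible in higher-order correlations, and they have no hard core. It remains open whether the same corrections occur in sphere packings or in equilibrium states of pair potentials. Theorems 2 and 3 apply to such systems without change.

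## APPENDIX A: PROOF OF LEMMA 1

First let $\varphi$ be smooth and supported in $[1,2]$, and put $\tilde\varphi(z)=\int\varphi(R)R^{z-1}dR$. This function is entire. For every $n$, it is $O(\|\varphi\|_{C^n}(1+|z|)^{-n})$ in vertical strips. Define

$$
m_\varphi(k)=\frac1{2\pi i}\int_{\operatorname{Re}z=-1/2}H(z)\tilde\varphi(z)k^{z-1}dz .
$$

Moving the contour to the left, or to $\operatorname{Re}z=2$, gives respectively

$$
|m_\varphi^{(j)}(k)|\le C\|\varphi\|k^{-N}\quad(k\ge1),\qquad m_\varphi(k)=\frac4{\pi d}\int\varphi+O(\|\varphi\|k)\quad(k\le1).\tag{A1}
$$

Here $j$ and $N$ are arbitrary, and $\|\cdot\|$ is a $C^n$ norm with $n=n(d,j,N)$. Also, $\int m_\varphi k^{-z}dk=H(z)\tilde\varphi(z)$ for $\operatorname{Re}z<1$. By Eq. (6), the Mellin transform of $\Lambda[m_\varphi]$ is $-\tilde\varphi(z)/z$. Hence $\Lambda[m_\varphi](R)=\int_0^R\varphi(r)\,dr/r$.

For general $\psi$, put $\varphi_\ell(y)=-y\eta'(y)\psi(\ell y)$. Then $\psi(R)=\int\varphi_\ell(R/\ell)\,d\ell/\ell$. Moreover, $\|\varphi_\ell\|\le C\omega(\ell)$, and $\varphi_\ell=0$ for $\ell\le R_1/2$. Set

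$$
m_\psi(k)=\int_{R_1/2}^\infty m_{\varphi_\ell}(k\ell)\,d\ell .
$$

Since $\omega=O(\ell^{1-\epsilon})$ for some $\epsilon\in(0,1)$, Eq. (A1) gives the stated bounds at $0$ and at $\infty$. It also justifies Fubini's theorem, which gives the formula for $\Lambda[m_\psi]$. In case (a), the uniform estimates follow directly from Eq. (A1), and the limit at $0$ exists by dominated convergence.

Suppose now that (a) fails, so that $\psi=\omega$ eventually and $-1<\beta\le1$. If $\beta<1$, substitute $\ell=x/k$. As $k\to0$, the function $\varphi_{x/k}/\psi(1/k)$ converges uniformly to $x^{-\beta}\varphi_*$, where $\varphi_*(y)=-y^{1-\beta}\eta'(y)$. All derivatives remain bounded, so the convergence holds in every $C^n$. Potter's bound and Eq. (A1) permit dominated convergence, and

$$
\frac{k\,m_\psi(k)}{\psi(1/k)}\to\int_0^\infty x^{-\beta}m_{\varphi_*}(x)\,dx=H(\beta)\tilde\varphi_*(\beta)=H(\beta)>0 .
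$$

If $\beta=1$, then $\int\varphi_\ell\sim\omega(\ell)$. Splitting the integral at $\ell=1/k$ and using Eq. (A1) and Potter's bound, we obtain

$$
m_\psi(k)=\Big[\frac4{\pi d}+o(1)\Big]\int_1^{1/k}\omega(\ell)\,d\ell+O\big(\omega(1/k)/k\big).
$$

The last term is negligible by Sec. II B, so again $m_\psi>0$ for small $k$. ∎

## APPENDIX B: PROOF OF LEMMA 2

We first construct a bounded random field with a given spectrum. We then use it to modulate the positions of particles attached to a lattice. In this appendix, overbars, norms and convolutions of periodic functions refer to normalized measure on the Brillouin zone.

### 1. A bounded field

Let $s$ be even and periodic, with $s\ge c>0$ and $\|s\|_p\le C_1$. We claim that $s$ is the spectral density of a centered, stationary, mixing lattice field bounded by a constant that depends only on $c$, $C_1$ and $p$. We obtain it as a function of a Gaussian field, as in the translation-process method [21].

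Fix an integer $N\ge p/(p-1)$ and a small $\epsilon>0$. Let $h_j$ be the orthonormal Hermite polynomials. There is a $\Psi\in C_c^\infty(\mathbb R)$ with

$$
\Psi=h_1+\sum_{j\ge N}a_jh_j,\qquad\sum_{j\ge N}ja_j^2\le\epsilon .
$$

Indeed, $C_c^\infty$ is dense in the Gaussian Sobolev space with squared norm $\sum(1+j)a_j^2$. It remains dense after finitely many continuous linear constraints are imposed, here on the first $N$ coefficients.

Put $\epsilon'=\sum_{j\ge N}a_j^2$, and rescale $s$ so that $\bar s=1+\epsilon'$. This changes $c$ and $C_1$ by bounded factors. If a Gaussian field $\xi$ has spectral density $v$ with $\bar v=1$, then by Mehler's formula $\Psi(\xi)$ has spectral density

$$
v+Q(v),\qquad Q(v)=\sum_{j\ge N}a_j^2\,v^{*j}.
$$

Consider the complete set of even $v$ with $\bar v=1$ and $\|v-s\|_\infty\le c$. For small $\epsilon$ it contains $s-\epsilon'$, and all its elements are nonnegative. On this set, Young's inequality gives

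$$
\|Q(v)\|_\infty\le\epsilon(C_1+c)^N,\qquad\overline{Q(v)}=\epsilon',\qquad\|Q(v)-Q(v')\|_\infty\le\epsilon\|v-v'\|_\infty .
$$

For small $\epsilon$, the map $v\mapsto s-Q(v)$ is therefore a contraction of this set into itself. Its fixed point gives the required field $\Psi(\xi)$. The field is mixing because $\xi$ is Gaussian and has a spectral density.

### 2. The point process

All constants below depend only on $d$, $p$ and $C$. Hats denote Fourier transforms.

Convolve $(1+|\mathbf x|^2)^{-(d+3)/2}$ with the square of a nonzero real radial Schwartz function whose transform is supported in $k\le1/2$. Normalize the result to a probability density $f_0$. It has a finite second moment and obeys $f_0\ge c(1+|\mathbf x|)^{-d-3}$. Its transform is real, supported in $k\le1$, and smooth for $k>0$.

Put $f(\mathbf x)=b^{-d}f_0(\mathbf x/b)$, with $b\le1$ so small that $1-\hat f^2\le k^2/(2C)$. Then

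$$
W\equiv S-1+\hat f^2
$$

satisfies $k^2/(2C)\le W\le S$ for $k\le1$. For $k\ge1$, it obeys the same bounds as $S-1$, with a new constant.

On the Brillouin zone of $b\mathbb Z^d$, let $t=W/k^2$ for $k\le2$ and $t=1$ elsewhere. For an integer $n\ge2$, define

$$
s=\frac1n\Big(t+\frac{\bar t}{n-1}\Big),\qquad\hat\phi=\sin\frac{\pi\eta(k)}2,\qquad\hat g=\cos\frac{\pi\eta(k)}2\,\sqrt{\frac W{n-1}} .
$$

Note that $ns-\bar s=t$.

By the first part of this appendix, there is a vector field $\mathbf u(\mathbf z)$ on $b\mathbb Z^d$ with independent components of spectral density $s$, such that $|\mathbf u|=O(n^{-1/2})$ uniformly. The derivatives of $\hat g$ up to order $d+3$ are $O(n^{-1/2}(1+k)^{-d-1})$. Hence $g=O(n^{-1/2}(1+|\mathbf x|)^{-d-3})$.

Let $\varepsilon_{\mathbf z}$ be independent symmetric signs, independent of $\mathbf u$. We can fix $n=n(d,p,C)$ so large that

$$
P_{\mathbf z}(\mathbf x)=f(\mathbf x)+\mathbf u(\mathbf z)\cdot\nabla\phi(\mathbf x)+\varepsilon_{\mathbf z}\,g(\mathbf x)
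$$

is always nonnegative. It integrates to one because $\hat g(0)=0$.

Attach $n$ particles to each site $\mathbf z$, with conditionally independent displacements drawn from $P_{\mathbf z}$. Then shift the whole pattern by a vector uniform in the unit cell. The resulting process is stationary and simple, with density $\rho_0=n/b^d$. It is ergodic because it is a factor of a uniformly shifted mixing field of lattice marks.

Since $\hat f$ vanishes at all nonzero reciprocal lattice vectors, $\sum_{\mathbf z}f(\mathbf x-\mathbf z)=b^{-d}$. The mean of a linear statistic is therefore independent of the shift, and no Bragg peaks arise. We now apply the law of total variance, conditioning on $\mathbf u$, the signs and the shift. The mean conditional variance contributes

$$
1-\mathbb E|\hat P_{\mathbf 0}|^2=1-\hat f^2-\bar s\,k^2\hat\phi^2-\hat g^2
$$

to the structure factor. The variance of the conditional mean contributes $n(s\,k^2\hat\phi^2+\hat g^2)$. The sum of the two is

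$$
1-\hat f^2+t\,k^2\hat\phi^2+(n-1)\hat g^2=1-\hat f^2+W=S .\qquad∎
$$
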